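\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\std}{\mathrm{std}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\HM}{\check{\mathit{HM}}}
\newcommand{\spc}{\mathfrak s}

\title[Sharp R-links]{Sharp R-links are quasipositive and stably trivial}
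\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An R-link is a $g$-component link in $S^3$ with an integral surgery to $\#^g(S^1\times S^2)$.
We prove that a transverse R-link with self-linking number $-g$ has tight zero-surgery, is quasipositive, and can be turned into an unlink by transverse handleslides and the addition and removal of split unknots.
This answers two questions of Breen and Zupan, on tightness of R-links and on stable transverse Generalized Property~R.
It also shows that, for R-links, equality in the slice--Bennequin inequality implies quasipositivity, as asked in Problem~1.70 of the K3 list.
\end{abstract}

\maketitle

\section{Introduction}

A link $L\subset S^3$ with $g$ components is an \emph{R-link} if some integral surgery on it gives $\#^g(S^1\times S^2)$.
The first homology of this manifold is $\Z^g$, so all framings and all linking numbers are zero.
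The trace of the surgery can be closed up with $3$-handles and a $4$-handle to a homotopy sphere $\Sigma_L$.
In particular, $L$ bounds disjoint disks in a homotopy ball.

The \emph{stable Generalized Property~R conjecture} says that the split union of $L$ with a suitable unlink can be carried to an unlink by handleslides.
It would imply that $\Sigma_L$ is diffeomorphic to $S^4$.
The conjecture is open; see \cite{GST} for potential counterexamples and the relation to the Andrews--Curtis problem.

Let $T=T_1\cup\dots\cup T_g$ be a positively transverse R-link in $(S^3,\xi_\std)$.
Each $T_i$ is slice in a homotopy ball, so $\tau(T_i)=0$ by \cite{OSz} and $\slk(T_i)\le-1$ by \cite{Pl}.
As the linking numbers vanish, the total self-linking number satisfies
\begin{equation}\label{eq:bound}
 \slk(T)=\sum_{i=1}^g\slk(T_i)\le-g.
\end{equation}
We call $T$ \emph{sharp} if $\slk(T)=-g$, or equivalently if $\slk(T_i)=-1$ for all $i$.

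A braid is quasipositive if it is a product of conjugates of positive Artin generators.
A transverse link is quasipositive if it is transversely isotopic to the closure of such a braid.
A quasipositive R-link is sharp.
Indeed, a product of $k$ conjugates in $B_n$ gives a surface $S\subset B^4$ without closed components such that $\slk(T)=k-n=-\chi(S)$, and $\chi(S)\le g$.
For the same reason, every R-link attaining equality in the slice--Bennequin inequality is sharp.

Whether that equality forces quasipositivity in general is part of Problem~1.70 in \cite{K3}.
Breen and Zupan \cite{BZ2} proved that it does for knots bounding star-shaped ribbon disks.
In \cite{BZ1} they brought R-links into contact topology.
They call a Legendrian R-link \emph{tight} if contact $(+1)$-surgery on it gives the tight $\#^g(S^1\times S^2)$, and a transverse R-link tight if its inadmissible transverse $0$-surgery $(Y_T,\xi_T)$ is tight.
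They prove that tight Legendrian R-links are stably trivial, and they ask the following two questions \cite[\S1.2]{BZ1}.
Is a Legendrian R-link tight as soon as all its components have $\tb=-1$?
Is every tight transverse R-link stably equivalent to an unlink of maximal self-linking number?
We answer both affirmatively.

\begin{maintheorem}\label{main:A}
For a transverse R-link $T\subset(S^3,\xi_\std)$, the following are equivalent.
\begin{enumerate}
\item $T$ is sharp.
\item The contact structure $\xi_T$ is tight.
\item The components of $T$ bound disjoint symplectic disks in the standard four-ball.
\item $T$ is quasipositive.
\end{enumerate}
\end{maintheorem}

In the next statement, a transverse handleslide is a transverse isotopy of some of the components in the manifold obtained by surgery on the others.
Stable equivalence also allows split unknots with $\slk=-1$ to be added and removed; see Definition~\ref{def:stable}.

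\begin{maintheorem}\label{main:B}
Every sharp transverse R-link is stably equivalent to an unlink of maximal self-linking number.
\end{maintheorem}

Theorem~\ref{main:B} has a purely smooth consequence, whose hypothesis can be read from a braid word.

\begin{corollary}[Braids]\label{cor:braids}
Let $\beta\in B_n$ have exponent sum $n-g$, and suppose that its closure $L$ is a $g$-component R-link.
Then $L$ satisfies the stable Generalized Property~R conjecture, $\Sigma_L$ is diffeomorphic to $S^4$, and the braid $\beta$ is quasipositive.
\end{corollary}

\begin{proof}
The transverse closure of $\beta$ has self-linking number $-g$.
The first two assertions follow from Theorem~\ref{main:B}, since all additions of split unknots can be made at the start and all removals can be omitted.
By Theorem~\ref{main:A} and the transverse Markov theorem \cite{OSh}, $\beta$ is related to a quasipositive braid by conjugations, positive stabilizations and positive destabilizations.
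These moves preserve quasipositivity \cite{Or}.
\end{proof}

Braids of minimal index maximize the self-linking number \cite{DP,LM}.
Hence every minimal-index braid representing a quasipositive R-link is quasipositive.

\begin{corollary}[Legendrian links]\label{cor:leg}
Let $\Lambda$ be a Legendrian R-link all of whose components have $\tb=-1$.
Then contact $(+1)$-surgery on $\Lambda$ is tight, and $\Lambda$ bounds disjoint Lagrangian disks in the standard four-ball.
\end{corollary}

\begin{proof}
The bound $\slk\le-1$, applied with both orientations, gives $\rot=0$ on each component.
So the transverse push-off of $\Lambda$ is sharp, and the surgery is tight by Theorem~\ref{main:A} and fact (F1) below.
It therefore bounds a Stein $1$-handlebody.
As in \cite{CET}, undoing the surgery by Weinstein handles gives a Stein filling of $S^3$ in which the cocores are Lagrangian disks bounded by $\Lambda$.
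This filling is standard by (F4).
\end{proof}

The transverse statements apply to more link types than the Legendrian ones.
The knot $m(8_{20})$ is quasipositive and slice but not Lagrangian slice; see \cite[\S1.1]{BZ1}.
By Proposition~\ref{prop:meridians} it is a component of a sharp R-link.
By Corollary~\ref{cor:leg}, that link has no Legendrian representative with $\tb=-1$ on every component.

\subsection{Outline of the proofs}

Transverse surgery can be undone by symplectic $2$-handles whose cocores are symplectic disks.
This gives a strong symplectic cobordism from $(Y_T,\xi_T)$ to the standard sphere.
Preceded by $g$ smooth $1$-handles, it becomes a homology cobordism from $S^3$ to itself, and so it induces an isomorphism on Floer homology.
Sharpness says precisely that the spin$^c$ structure responsible for this isomorphism is the symplectic one.
It follows that the contact invariant of $\xi_T$ is nonzero.
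For surgeries on knots, nonvanishing results of this kind go back to Golla \cite{Golla}.

We then pass from a nonzero contact invariant to the standard contact structure by a uniqueness theorem, as Iida and Suzuki \cite{IS} do on $S^3$ in their proof that Bennequin-sharp links are strongly quasipositive.
The standard structure is fillable, and the cocores become symplectic disks in $B^4$.
This last step is the argument used for knots by Mark and Tosun \cite{MT}; see also \cite{BZ1}.

The handles just described are not Weinstein handles, so the proof of stable triviality for Legendrian R-links does not apply to them.
To prove Theorem~\ref{main:B}, we use Theorem~\ref{main:A} to write $T$ as a quasipositive closed braid, and we encircle each band by a Legendrian unknot.
Call the resulting link $J$.
We simplify $T\cup J$ in two ways.
Sliding $T$ over $J$ gives an unlink.
On the other hand, a second application of Theorem~\ref{main:A} shows that $J$ bounds the cocores of a Weinstein filling of $Y_T$.
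That filling is unique up to deformation, and following the deformation removes $J$ while keeping $T$ fixed.

Section~\ref{sec:surgery} sets up the surgery and the moves.
Section~\ref{sec:main} states the two constructions and deduces the theorems.
The constructions are carried out in Sections~\ref{sec:cobordism} and~\ref{sec:meridians}.

\section{Transverse surgery and stable equivalence}\label{sec:surgery}

Contact structures are positive and cooriented, and transverse links are oriented positively.

\subsection{The surgery}

Let $T$ be a framed transverse link in a closed contact manifold $(M,\xi)$.
Each component has a neighborhood $S^1_\theta\times D^2$, with polar coordinates $(\rho,\varphi)$ on the disk, in which $\xi=\ker(d\theta+\rho^2d\varphi)$ and the framing is given by the curves on which $\rho$ and $\varphi$ are constant.
Put $\tan s=\rho^2$.
Away from the core, $\xi$ is the kernel of
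\begin{equation}\label{eq:model}
 \alpha=\cos s\,d\theta+\sin s\,d\varphi,\qquad 0<s\le s_0<\pi/2 .
\end{equation}
Remove the core, extend the range of $s$ to $[-\pi/2,s_0]$, and collapse the $\theta$-circles at $s=-\pi/2$.
Doing this for all components gives a closed contact manifold, the \emph{inadmissible transverse surgery} on $T$ \cite{Conway}.
We call the solid tori $\{s\le0\}$ the \emph{surgery tori}.
Their complement is $M\setminus T$.
In the interior of a surgery torus, the coordinates $z=-\varphi$ and $r^2=-\cot s$ identify the contact structure with
\begin{equation}\label{eq:inner}
 \bigl(S^1_z\times\R^2,\ \ker(dz+r^2d\theta)\bigr).
\end{equation}
For links in $S^3$ we always use the zero framing and write $(Y_T,\xi_T)$ for the result.

We use the following known facts.

\begin{itemize}
\item[(F1)] Give a Legendrian knot the framing one greater than its contact framing.
Then surgery on its transverse push-off agrees with contact $(+1)$-surgery, by a contactomorphism that is the identity outside a small neighborhood of the knot \cite{Conway}.
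This surgery is undone by a Weinstein handle whose belt circle is the original knot \cite{DG}.
\item[(F2)] The manifold $\#^g(S^1\times S^2)$ has a unique tight contact structure up to isotopy, and it bounds a Stein $1$-handlebody \cite{E92,Colin}.
\item[(F3)] In a connected tight contact manifold, any two transverse unknots with $\slk=-1$ are transversely isotopic \cite{E93}.
Applied in disjoint balls, this gives the same statement for unlinks.
\item[(F4)] A minimal symplectic $4$-manifold that agrees with the standard $\R^4$ outside a compact set is symplectomorphic to $\R^4$, by a map that is the identity outside a larger compact set.
This is due to Gromov and McDuff; see \cite[Theorem~9.4.2]{MS}.
\item[(F5)] A transverse link bounding a symplectic surface in the standard four-ball is quasipositive \cite{BO}.
\item[(F6)] Every Weinstein filling of $\#^g(S^1\times S^2)$ is Weinstein homotopic to a structure with critical points of index $0$ and $1$ only \cite[Theorem~16.9]{CE}.
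\end{itemize}

\begin{lemma}[The Euler class]\label{lem:euler}
If $T$ is a sharp R-link, then $e(\xi_T)=0$.
\end{lemma}

\begin{proof}
Choose a Seifert surface $F_i$ for $T_i$ that misses the other components.
Truncate it along a $\theta$-circle in $\{s=s_0\}$, and cap it with a disk $D_i$ on which $\varphi$ is constant.
These closed surfaces form a basis of $H_2(Y_T)$.

The field $\partial_s$ is a section of $\xi_T$.
By the definition of the self-linking number, the Euler number of $\xi_T|_{F_i}$ relative to $\partial_s$ is $-\slk(T_i)$.
On $D_i$ this section is a positive multiple of the radial field, which has one zero.
By \eqref{eq:inner}, $\theta$ is a positive angular coordinate on the contact plane at that zero, whereas $\partial D_i$ is oriented by $-\theta$.
So the zero counts $-1$, and $\langle e(\xi_T),[F_i\cup D_i]\rangle=-\slk(T_i)-1=0$.
Since $H^2(Y_T)$ has no torsion, the lemma follows.
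\end{proof}

\subsection{Moving links off the surgery tori}

The surgery tori are not thin neighborhoods of knots, so general position does not move a link out of them.
For transverse links we can use Bennequin's braiding argument \cite{Ben,OSh} instead.
We include the relative version that we need.

\begin{lemma}\label{lem:off}
Every transverse link $\Gamma\subset Y_T$ can be moved into $S^3\setminus T$ by a transverse isotopy supported in any given neighborhood of the surgery tori.
\end{lemma}

\begin{proof}
Work in one surgery torus, with the coordinates \eqref{eq:inner}.
Perturb $\Gamma$ so that it misses the axis $r=0$ and its projection to the $(z,\theta)$-torus is generic.
Transversality reads $\dot z+r^2\dot\theta>0$.
Call a point \emph{bad} if $\dot\theta\le0$.
There are no bad points near $\{s=0\}$, because $\alpha=d\theta$ on that torus.
At a bad point we have $\dot z>0$, and the slope $m=d\theta/dz$ lies in $(-r^{-2},0]$.
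Wherever $\dot z>0$, decreasing $r$ preserves transversality.

\emph{Step 1. Double points.}
Consider a double point of the projection whose outer branch, the one with larger $r$, is bad, with slope $m<0$.
Let $m'$ and $r'<r$ be the slope and radius of the inner branch.

Suppose first that $m'\notin[m,0]$.
Near the double point the outer branch projects to a graph $\theta=f(z)$.
Change $f$ by a $C^0$-small amount so that the graph passes through the same point with small positive slope, while all its slopes stay close to $[m,0]$.
This is a transverse isotopy.
It creates no double points, because the slopes avoid $m'$.

Suppose next that $m'\in[m,0]$; by genericity $m<m'<0$.
Then $1+r'^2m'>0$, so $\dot z>0$ on the inner branch, which is therefore bad as well.
Apply the same modification to the inner branch, with slopes close to $[m',0]$ and hence different from $m$.
This returns us to the first case.

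\emph{Step 2. Separating the bad arcs.}
Now no point of $\Gamma$ lies radially between a bad point and the axis.
Cover the bad points by the interiors of finitely many disjoint arcs which have the same property and on which $\dot z>0$.
Their projections are disjoint and embedded.
On each of these arcs, approximate the function $\theta(z)$ uniformly, relative to its ends, by a staircase: a function whose derivative is positive except on finitely many very short intervals.
These intervals can be chosen pairwise disjoint in $S^1_z$, for all the arcs together.
First push the arcs, apart from their ends, radially close enough to the axis.
The linear homotopy to the staircases is then a transverse isotopy.

\emph{Step 3. Crossing the axis.}
Enlarge one of the short intervals slightly, so that $\dot\theta>0$ near its ends.
The corresponding piece of $\Gamma$ is a graph $z\mapsto w(z)\in\R^2\setminus\{0\}$.
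Choose a homotopy of $w$ in $\R^2$, fixed near the ends, to a path in $\R^2\setminus\{0\}$ along which $\theta$ strictly increases.
Push the piece radially inwards so that $w$ is multiplied by a small constant on the support of this homotopy.
The rescaled homotopy is transverse and misses the rest of $\Gamma$.
The intervals are disjoint, so this can be done for all of them.
No bad points remain.

\emph{Step 4. Pushing outwards.}
For small $\varepsilon>0$, at each point of $\Gamma\cap\{s\le\varepsilon\}$ the function $s'\mapsto\dot\theta\cos s'+\dot\varphi\sin s'$ is positive at $s'=s$ and on $[0,\varepsilon]$.
It is then positive on $[s,\varepsilon]$, since that interval has length less than $\pi$.
Thus an isotopy that increases $s$, fixes $\theta$ and $\varphi$, and is supported in $\{s<\varepsilon\}$ keeps $\Gamma$ transverse.
Such an isotopy carries $\Gamma$ into $\{s>0\}$.
\end{proof}

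\subsection{The moves}

\begin{definition}\label{def:stable}
Two transverse R-links in $S^3$ are \emph{stably equivalent} if they are related by finitely many of the following moves.
\begin{itemize}
\item[(M1)] Write the link as $T'\cup T''$, with $T'$ possibly empty, and replace $T''$ by a link in $S^3\setminus T'$ that is transversely isotopic to it in $Y_{T'}$.
\item[(M2)] Add or remove a component with $\slk=-1$ that bounds a disk disjoint from the other components.
\end{itemize}
\end{definition}

The move (M1) preserves the surgered manifold when framings are carried along by the isotopy.
The new link is therefore again an R-link, and its framings are again zero.
Smoothly, (M1) is a sequence of handleslides of components of $T''$ over components of $T'$, one for each passage through the core of a surgery torus.

Let $T$ be a $g$-component R-link, and let $J\subset Y_T$ be a framed transverse link with $k$ components whose surgery is $\#^{g+k}(S^1\times S^2)$.
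By Lemma~\ref{lem:off} we may move $J$ into $S^3\setminus T$.
Then $T\cup J$ is an R-link, so the framings of $J$ have become zero.
Two ways of doing this differ by (M1).
We write $[T\cup J]$ for the resulting stable equivalence class.
A Legendrian link $J$ in this notation stands for its transverse push-off, framed as in (F1).

\section{Weinstein homotopies and the main theorems}\label{sec:main}

\subsection{The two constructions}

\begin{proposition}[The surgery cobordism]\label{prop:cobordism}
For every transverse link $T\subset S^3$ there is a strong symplectic cobordism $(C,\omega)$, with concave end $(Y_T,\xi_T)$ and convex end $(S^3,\xi_\std)$, with the following properties.
\begin{enumerate}
\item Smoothly, $C$ is the trace of the surgery turned upside down.
It consists of $2$-handles attached to $Y_T$ along the cores of the surgery tori.
\item The cocores are disjoint symplectic disks, and they agree with the Liouville cylinder over $T$ near the convex end.
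\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:cobordism}.

\begin{proposition}[Legendrian meridians]\label{prop:meridians}
Let $T$ be a quasipositive transverse link with $g$ components and $\slk(T)=-g$.
There is a Legendrian unlink $J\subset S^3\setminus T$, with $\tb=-1$ on each component, such that $T$ bounds disjoint embedded disks, inducing the zero framing, in the $0$-surgery on $J$.
In particular, $T\cup J$ is an R-link.
\end{proposition}

The proof is in Section~\ref{sec:meridians}.

\subsection{Proof of Theorem~\ref{main:A}}

We write $\HM$ for the ``to'' version of monopole Floer homology with $\mathbb F_2$ coefficients \cite{KM}.
A contact structure $\xi$ on $Y$ has an invariant $c(\xi)\in\HM(-Y,\spc_\xi)$.
It vanishes if $\xi$ is overtwisted, and $c(\xi_\std)\ne0$.
If $W$ is a cobordism from $Y$ to $Y'$, let $W^\dagger$ be the same oriented manifold regarded as a cobordism from $-Y'$ to $-Y$.
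For a strong symplectic cobordism $(W,\omega)$ from $(Y,\xi)$ to $(Y',\xi')$, Echeverria \cite{Ech} proved that
\begin{equation}\label{eq:natural}
 \HM(W^\dagger,\spc_\omega)\,c(\xi')=c(\xi),
\end{equation}
where $\spc_\omega$ is the canonical spin$^c$ structure.
See the same paper for the two preceding properties of $c$.

\begin{proof}[Proof of Theorem~\ref{main:A}]
$(1)\Rightarrow(2)$.
Take $C$ from Proposition~\ref{prop:cobordism}.
Let $V$ be a smooth cobordism from $S^3$ to $Y_T$ made of $g$ $1$-handles, and put $Z=V\cup C$.
The cores of the surgery tori form a basis of $H_1(Y_T)$, so $Z$ is a homology cobordism from $S^3$ to $S^3$.
Hence $Z^\dagger$ induces a degree-preserving isomorphism on the ``bar'' version of Floer homology \cite[Proposition~39.1.2]{KM}.
For $S^3$ the ``bar'' version surjects onto $\HM$, which has rank at most one in each degree.
So $\HM(Z^\dagger)$ is an isomorphism too.

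The cobordism $V$ has only one spin$^c$ structure.
It restricts on $Y_T$ to the unique structure $\spc_0$ with $c_1=0$.
Therefore, in the composition law $\HM(Z^\dagger)=\HM(V^\dagger)\circ\HM(C^\dagger)$, only the spin$^c$ structures on $C$ that restrict to $\spc_0$ contribute.
The linking matrix is zero, so $H^2(C)\to H^2(Y_T)$ is an isomorphism and there is exactly one such structure.
By Lemma~\ref{lem:euler} it is $\spc_\omega$.
Now \eqref{eq:natural} gives
\[
 \HM(V^\dagger)\,c(\xi_T)=\HM(Z^\dagger)\,c(\xi_\std)\ne0 .
\]
Thus $c(\xi_T)\neq0$, and $\xi_T$ is tight.

$(2)\Rightarrow(3)$.
By (F2), $(Y_T,\xi_T)$ bounds a Stein $1$-handlebody.
After scaling it down and inserting a piece of the symplectization, glue it to the concave end of $C$.
The result $X$ is a strong filling of $(S^3,\xi_\std)$.
Its $2$-handles are attached along a basis of first homology, so $H_2(X)=0$ and $X$ is minimal.
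By (F4) the completion of $X$ is the standard $\R^4$, compatibly with the cylindrical end.
The cocores extend to disjoint symplectic planes which agree at infinity with the cone over $T$.
Intersecting with a large round ball gives (3).

The implication $(3)\Rightarrow(4)$ is (F5), and $(4)\Rightarrow(1)$ was shown after \eqref{eq:bound}.
\end{proof}

\subsection{Belt links}

Call a Weinstein structure on a four-dimensional domain $W$ \emph{generic} if its function is Morse and no Liouville trajectory runs from a critical point of index $2$ to another critical point.
The unstable manifolds of the points of index $2$ are then disjoint Lagrangian disks.
Their boundaries form a Legendrian link in $\partial W$, the \emph{belt link}.
The next lemma is the Cerf-theoretic principle behind the theorem of Breen and Zupan on Legendrian R-links \cite{BZ1}, where $\partial W=S^3$.

\begin{lemma}\label{lem:belt}
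Let two generic Weinstein structures on $W$ be Weinstein homotopic, and identify their boundaries by Gray stability.
Their belt links are related by Legendrian isotopies and finitely many moves of the following two kinds.
\begin{itemize}
\item[(L1)] Keep one component fixed, and move the others by a Legendrian isotopy in the contact $(+1)$-surgery on it.
\item[(L2)] Add or remove a component that is an unknot with $\tb=-1$ in the contact $(+1)$-surgery on the others.
\end{itemize}
At each stage, contact $(+1)$-surgery on the whole link is tight.
\end{lemma}

\begin{proof}
We use two standard facts from \cite[Chapters~9 and~12]{CE}.
The Liouville holonomy between regular levels can be altered by contact isotopies, so the homotopy can be put in general position.
Also, a critical point from which no trajectory runs to another critical point can be raised above all the others without changing the Liouville field.
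If a set of points of index $2$ is raised in this way, the level just below them is the contact $(+1)$-surgery on their belt circles, and the flow identifies it with $\partial W$ away from those circles.
This level bounds a Weinstein domain, which proves the last assertion.

In a three-dimensional level, a belt circle misses the attaching sphere of a $1$-handle throughout a generic one-parameter family.
It meets the attaching circle of a $2$-handle only at isolated times.
So the structure is generic except at finitely many times, and between these times the belt link moves by Legendrian isotopy.
At an exceptional time, exactly one of the following occurs.

(a) A pair of critical points of indices $0$ and $1$ is born or dies.
The belt link is unaffected.

(b) There is a trajectory from a point $p$ of index $2$ to a point $q$ of index $2$.
Raise $q$ to the top.
The unstable disks of the other points of index $2$ meet the level below $q$ in a Legendrian link, and this link moves by an isotopy as the exceptional time passes.
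This is (L1).

(c) A pair $p,q$ of indices $1$ and $2$ is born or dies.
By general position, no trajectory runs from another point of index $2$ to the embryonic point.
Raise all those other points to the top, and let $Y'$ be the level below them.
While the pair exists, the belt sphere of $p$ meets the attaching circle of $q$ once, transversely.
The rest of this sphere flows to a disk bounded by the belt circle of $q$.
By general position the disk misses the attaching spheres of the $1$-handles near the exceptional time, so it flows on to an embedded disk in $Y'$.
The framing it induces is the one whose surgery undoes the handle of $q$, namely the contact framing plus one.
So the belt circle of $q$ is an unknot with $\tb=-1$ in $Y'$.
This is (L2).
\end{proof}

\subsection{Proof of Theorem~\ref{main:B}}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Let $T$ be a sharp R-link with $g$ components.
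It is quasipositive by Theorem~\ref{main:A}.
Let $J$ be given by Proposition~\ref{prop:meridians}, and let $J^+$ be its transverse push-off.
The components of $J^+$ have $\slk=-1$, so both $J^+$ and $T\cup J^+$ are sharp R-links.
We compute $[T\cup J]$ in two ways.

\emph{Step 1. Sliding $T$ over $J$.}
The manifold $Y_{J^+}$ is tight, and $T$ is an unlink in it.
Its contact structure has zero Euler class, so the self-linking number of $T_i$ does not depend on the spanning surface.
Using a surface in $S^3\setminus J^+$, we see that it is $-1$.
By (F3), $T$ is transversely isotopic in $Y_{J^+}$ to a small standard unlink split from $J^+$.
Hence one move (M1) takes $T\cup J^+$ to an unlink of maximal self-linking number.

\emph{Step 2. Removing $J$.}
By Theorem~\ref{main:A} applied to $T\cup J^+$, together with (F1), contact $(+1)$-surgery on $J\subset Y_T$ is a tight connected sum of copies of $S^1\times S^2$.
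Fill it by a Stein $1$-handlebody and undo the surgery by Weinstein handles.
We obtain a generic Weinstein filling of $(Y_T,\xi_T)$ whose belt link is $J$.
By (F6) it is homotopic to a structure with empty belt link.
So Lemma~\ref{lem:belt} gives Legendrian links
\[
 J=J^{0},\ J^{1},\ \dots,\ J^{N}=\varnothing
\]
in $Y_T$, each obtained from the previous one by an isotopy, by (L1) or by (L2).
The move (L1) preserves the surgered manifold, and (L2) adds or removes a summand $S^1\times S^2$.
Thus every class $[T\cup J^j]$ is defined.
We claim that these classes are equal.
For an isotopy this is (M1).

Suppose that (L1) replaces $K\cup A$ by $K\cup A'$, where $K$ is the fixed component.
Pass to transverse push-offs.
By Lemma~\ref{lem:off} and isotopy extension, we may apply one contact isotopy of $Y_T$ to both links so that $K\cup A\subset S^3\setminus T$.
By the same lemma, we may then move $A'$ into $S^3\setminus T$ by an isotopy that avoids $K$.
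By (F1), the links $A$ and $A'$ are transversely isotopic in $Y_{T\cup K}$.
So $T\cup K\cup A$ and $T\cup K\cup A'$ differ by (M1).

Suppose that (L2) replaces $A$ by $A\cup K$.
Pass to push-offs and move $A\cup K$ into $S^3\setminus T$.
Then $K$ is an unknot with $\slk=-1$ in the tight manifold $Y_{T\cup A}$.
By (F3), a move (M1) turns it into a small unknot split from $T\cup A$, and (M2) removes it.

This proves the claim.
Therefore $T$ is stably equivalent to $T\cup J^+$, and Step~1 completes the proof.
\end{proof}

\section{The surgery cobordism}\label{sec:cobordism}

Symplectic $2$-handles attached along transverse knots are due to Gay \cite{Gay}.
We give a toric description, which displays the cocores.

\begin{proof}[Proof of Proposition~\ref{prop:cobordism}]
\emph{Step 1. The handles.}
Choose a contact form $\alpha$ on $Y_T$ that is given by \eqref{eq:model} near each solid torus $N_i=\{-\pi/2\le s\le s_0\}$.
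Consider the symplectization $\bigl((0,\infty)_t\times Y_T,\ d(t\alpha)\bigr)$.
Over $N_i$, put $a=t\cos s$ and $b=t\sin s$.
The symplectic form becomes
\[
 \omega=da\wedge d\theta+db\wedge d\varphi ,
\]
and the $\theta$-circles are collapsed along $a=0$.

Choose a smooth function $h\ge2$ on the complement of the $N_i$ which equals $2/\cos s$ near their boundaries.
Over that complement, take the region $1\le t\le h$.
Over each $N_i$, take the region
\begin{equation}\label{eq:polygon}
 a^2+b^2\ge1,\qquad 0\le a\le2,\qquad -2\le b\le a\tan s_0 ,
\end{equation}
and collapse the $\varphi$-circles along $b=-2$.
Near this edge, the functions
\[
 z_1=\sqrt{2a}\,e^{i\theta},\qquad z_2=\sqrt{2(b+2)}\,e^{i\varphi}
\]
are Darboux coordinates.
So we obtain a compact symplectic manifold $C_0$.
Its boundary component $\{t=1\}$ is $(Y_T,\xi_T)$ and is strongly concave.

Smoothly, $C_0$ is a collar of $Y_T$ with one $2$-handle for each $i$.
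The core of the handle is $\{a=0\}$, and its cocore is the symplectic disk $D_i=\{b=-2\}=\{z_2=0\}$.
The framing of $\partial D_i$ that extends over $D_i$ has $\varphi$ constant.
This is the surgery framing, as required in (1).

\emph{Step 2. The upper boundary.}
The other boundary component $\partial_+C_0$ is the graph of $h$ together with the solid tori $\{a=2\}$.
Choose an increasing diffeomorphism $\sigma\colon[-2,2\tan s_0]\to[0,s_0]$ such that $\tan\sigma(b)=b+2$ near the left endpoint and $\tan\sigma(b)=b/2$ near the right endpoint.
Use $s=\sigma(b)$ on the solid tori and the projection along $t$ elsewhere.
This identifies $\partial_+C_0$ with $S^3$ and $\partial D_i$ with $T_i$.

The form $\omega$ is positive on $\xi_\std$.
On the graph this follows from $\alpha\wedge d(h\alpha)=h\,\alpha\wedge d\alpha$.
On the solid tori it follows from
\[
 (\cos\sigma\,d\theta+\sin\sigma\,d\varphi)\wedge db\wedge d\varphi
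 =\cos\sigma\,d\theta\wedge db\wedge d\varphi>0 .
\]

\emph{Step 3. A convex collar.}
We use Eliashberg's collar \cite{E91}, keeping track of the disks.
Choose a contact form $\alpha_+$ for $\xi_\std$ which equals $d\theta+(b+2)\,d\varphi$ near $T$.
Since $H^2(S^3)=0$, we can write $\omega|_{\partial_+C_0}=d\lambda$.
On $[0,U]_u\times S^3$, put
\[
 \Omega=d\bigl(\kappa(u)\lambda+u\,\alpha_+\bigr),
\]
where $\kappa$ decreases from $1$ near $u=0$ to $0$ near $u=U$.
Then
\[
 \Omega^2=2\,du\wedge(\alpha_++\kappa'\lambda)\wedge(\kappa\,d\lambda+u\,d\alpha_+).
\]
Both $\alpha_+\wedge d\lambda$ and $\alpha_+\wedge d\alpha_+$ are positive, and $\kappa$ and $u$ never vanish together.
So $\Omega$ is symplectic when $U$ is large and $|\kappa'|$ is small.
For small $|\kappa'|$, the form $\alpha_++\kappa'\lambda$ is also positive on $T$.
Hence $[0,U]\times T$ is symplectic.

The forms $\Omega$ and $\omega$ have the same restriction to $S^3$, so the neighborhood theorem for hypersurfaces glues the collar to $C_0$.
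Near $T$, the gluing can be taken to be
\[
 (u,\theta,b,\varphi)\longmapsto(a,\theta,b',\varphi),\qquad
 a=2+u,\quad b'+2=(1+u)(b+2),
\]
which pulls back $da\wedge d\theta+db'\wedge d\varphi$ to $db\wedge d\varphi+d(u\alpha_+)$.
With this choice, $D_i\cup([0,U]\times T_i)$ is a smooth symplectic disk.
Near $u=U$ we have $\Omega=d(u\alpha_+)$.
So the new boundary is strongly convex, and the disks are cylindrical near it.
\end{proof}

\section{Legendrian meridians of positive bands}\label{sec:meridians}

The link $J$ will consist of the meridians of the bands in a quasipositive factorization.
Positivity of the bands is what makes these meridians Legendrian with $\tb=-1$.
For related work on Stein structures and regularity of disks, see \cite{BRW}.

\begin{proof}[Proof of Proposition~\ref{prop:meridians}]
Identify the complement of the braid axis with $S^1_\theta\times\C_w$, with contact form $d\theta+x\,dy-y\,dx$, where $w=x+iy$.
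A closed braid becomes transverse when $w$ is scaled by a small constant, and its transverse type depends only on the braid.
After an ambient contact isotopy, we may assume that $T$ is the closure of
\[
 \beta=\prod_{l=1}^k\gamma_l\,\sigma_1\gamma_l^{-1}\in B_n,\qquad n-k=g.
\]
Deleting the $k$ displayed letters $\sigma_1$ gives an $n$-component unlink $T_0$.
The link $T$ is obtained from $T_0$ by attaching $k$ disjoint half-twisted bands $B_1,\dots,B_k$.

\emph{Step 1. The meridians are Legendrian.}
Parametrize the slab containing the $l$-th displayed letter by $v\in[0,1]$.
We may assume that the two strands of $T$ involved are $w=\pm e^{i\pi v}$, that the corresponding strands of $T_0$ are $w=\pm1$, and that all other strands have $|w|>3$.
The rectangle
\[
 \{\operatorname{Re}w=0,\ |w|\le2\}\times[0,1]
\]
meets $B_l$ in one arc across the band.
So its boundary is a meridian of $B_l$.

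Move the crossing into the next slab by rotating the disk $\{|w|\le2\}$ at height $v$ through the angle $-\pi v$.
The two strands of $T$ become vertical, at $w=\pm1$.
The meridian now rises clockwise around $w=1$ from $2i$ to $-2i$, and returns to $2i$ along the top diameter.
It then descends counterclockwise around $w=-1$ to $-2i$, and closes up along the bottom diameter.
After a small isotopy, its projection to $\C$ is a figure eight with one lobe around each strand.
The overcrossing is the branch that follows the clockwise lobe.

Choose this figure eight with lobes of equal area.
It then has a closed Legendrian lift $J_l$, defined by $d\theta=-(x\,dy-y\,dx)$.
Along the clockwise lobe, $\theta$ increases by twice the enclosed area.
So the lift has the same overcrossing as the meridian.
Scaling $w$ by $\delta$ scales the height of the lift by $\delta^2$, so for small $\delta$ it fits in the slab.
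Thus $J_l$ is isotopic to the meridian of $B_l$ in the complement of $T$.
Its projection has one crossing, which is negative, so $\tb(J_l)=-1$.
The $J_l$ are unknots in disjoint slabs, and they form the unlink $J$.

\emph{Step 2. The disks.}
Choose disjoint disks bounded by $T_0$ whose interiors meet the bands in ribbon arcs.
Together with the bands they form an immersed surface $S$ with boundary $T$.
It has no closed components, and it has $g$ boundary circles and Euler characteristic $n-k=g$.
So $S$ is a union of $g$ ribbon disks, and it induces the zero framing on $T$.

The remaining assertion is smooth.
We may therefore take $J_l$ to bound a small disk that meets $S$ only in one arc across $B_l$, lying between an end of $B_l$ and all its ribbon arcs.
In the $0$-surgery on $J$, this disk closes up to a sphere $\Sigma_l$.
The spheres are disjoint, and $\Sigma_l$ meets $S$ only in that arc.

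Take the ribbon arc on $B_l$ nearest to $\Sigma_l$.
Remove a small disk around it from the sheet pierced by the band.
Remove also a small disk around the band from a parallel copy of $\Sigma_l$, taken on the side facing this ribbon arc.
Join the two new circles by a thin tube surrounding the band.
This replaces the sheet by its connected sum with a sphere, removes the ribbon arc, and creates no intersections.
Repeat for the other ribbon arcs, using thinner tubes and copies closer to $\Sigma_l$, and then for the other bands.

The result is a union of $g$ disjoint embedded disks that agrees with $S$ near $T$.
So $T$ is a zero-framed unlink in $\#^k(S^1\times S^2)$, and surgery on $T\cup J$ gives $\#^{k+g}(S^1\times S^2)$.
\end{proof}

\section{Further questions}

Our results do not settle Problem~1.70 of \cite{K3} for arbitrary links.
By Theorem~\ref{main:A}, (F5) and Proposition~\ref{prop:meridians}, a transverse knot with $\slk=-1$ is quasipositive exactly when it is a component of a sharp R-link.
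So for components of R-links, which include all ribbon knots, the problem becomes the following question about self-linking numbers.

\begin{question}
Let $K$ be a transverse knot with $\slk(K)=-1$ that is a component of a smooth R-link.
Is $K$ a component of a sharp transverse R-link?
\end{question}

The proof of Theorem~\ref{main:B} gives no bound on the number of unknots that are added, because there is no control over the births in (F6).
The Legendrian version of the next question is asked in \cite[\S1.2]{BZ1}, and our argument does not answer it.

\begin{question}
Can every sharp R-link be carried to an unlink by the moves \textup{(M1)} alone?
\end{question}

\begin{thebibliography}{BRW26}

\bibitem[BKR26]{K3} R.~\.I. Baykur, R.~C. Kirby and D.~Ruberman (eds.), \emph{K3: a new problem list in low-dimensional topology}, 2026.

\bibitem[Ben83]{Ben} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983).

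\bibitem[BO01]{BO} M.~Boileau and S.~Orevkov, \emph{Quasi-positivit\'e d'une courbe analytique dans une boule pseudo-convexe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001).

\bibitem[BRW26]{BRW} J.~Breen, A.~Roy and L.~Wang, \emph{Nearly Lefschetz fibrations, Stein structures, and regular Lagrangians}, arXiv:2610.08440.

\bibitem[BZ26a]{BZ1} J.~Breen and A.~Zupan, \emph{Derivative links in contact topology}, arXiv:2609.30182.

\bibitem[BZ26b]{BZ2} J.~Breen and A.~Zupan, \emph{Convex ribbon disks, quasipositivity, and Lagrangian sliceness}, arXiv:2611.05331.

\bibitem[CE12]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

\bibitem[Col97]{Colin} V.~Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997).

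\bibitem[Con19]{Conway} J.~Conway, \emph{Transverse surgery on knots in contact 3-manifolds}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[CET21]{CET} J.~Conway, J.~B. Etnyre and B.~Tosun, \emph{Symplectic fillings, contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021).

\bibitem[DG01]{DG} F.~Ding and H.~Geiges, \emph{Symplectic fillability of tight contact structures on torus bundles}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem[DP13]{DP} I.~Dynnikov and M.~Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. (2013).

\bibitem[Ech20]{Ech} M.~Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem[Eli91]{E91} Y.~Eliashberg, \emph{On symplectic manifolds with some contact properties}, J. Differential Geom. \textbf{33} (1991).

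\bibitem[Eli92]{E92} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992).

\bibitem[Eli93]{E93} Y.~Eliashberg, \emph{Legendrian and transversal knots in tight contact 3-manifolds}, Topological methods in modern mathematics, Publish or Perish, 1993.

\bibitem[Gay02]{Gay} D.~T. Gay, \emph{Symplectic 2-handles and transverse links}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[Gol15]{Golla} M.~Golla, \emph{Ozsv\'ath--Szab\'o invariants of contact surgeries}, Geom. Topol. \textbf{19} (2015).

\bibitem[GST10]{GST} R.~E. Gompf, M.~Scharlemann and A.~Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and slice-ribbon conjectures}, Geom. Topol. \textbf{14} (2010).

\bibitem[IS26]{IS} N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.

\bibitem[KM07]{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

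\bibitem[LM14]{LM} D.~J. LaFountain and W.~W. Menasco, \emph{Embedded annuli and Jones' conjecture}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem[MT24]{MT} T.~E. Mark and B.~Tosun, \emph{Fillable contact structures from positive surgery}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024).

\bibitem[MS12]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second ed., Amer. Math. Soc. Colloq. Publ., vol.~52, 2012.

\bibitem[Ore00]{Or} S.~Orevkov, \emph{Markov moves for quasipositive braids}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000).

\bibitem[OSh03]{OSh} S.~Orevkov and V.~Shevchishin, \emph{Markov theorem for transversal links}, J. Knot Theory Ramifications \textbf{12} (2003).

\bibitem[OSz03]{OSz} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003).

\bibitem[Pla04]{Pl} O.~Plamenevskaya, \emph{Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. \textbf{4} (2004).

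\end{thebibliography}
\end{document}
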